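\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{\Large\bf Bounds on the exclusive $B_s\to D_{s0}(2317)\ell\bar\nu_\ell$ decay to all orders in the inverse quark masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The form factors of the decay $B_s\to D_{s0}(2317)\ell\bar\nu_\ell$ are bounded over the whole physical region, at leading order in $\alpha_s$ and without expanding in $1/m_b$ or $1/m_c$. The bounds depend on two elastic properties of the $B_s$ meson and need no assumption about the quark content of $D_{s0}(2317)$. For reference values of these two inputs, the branching ratio is at most $5.6\times10^{-3}$ for $\ell=e,\mu$ and at most $5.7\times10^{-4}$ for $\ell=\tau$. A differential form of the bounds turns a value of $f_+(0)$ into an interval for the branching ratio, with no parametrization of the $q^2$ dependence.
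\end{abstract}

\section{Introduction}

Semileptonic transitions of beauty mesons into excited charmed mesons make up a sizeable part of the inclusive $b\to c$ rate. They are also a background in measurements of $|V_{cb}|$ and in tests of lepton universality. Their strong dynamics is contained in form factors, which must be computed or constrained nonperturbatively.

The decay $B_s\to D_{s0}(2317)\ell\bar\nu_\ell$ was studied with sum rules in the heavy quark effective theory (HQET) in \cite{Huang}. Aliev and Savc{\i} \cite{AS} used three--point sum rules with finite quark masses. They obtained $f_+(0)=0.20\pm0.05$, $f_-(0)=-0.32\pm0.08$ and a branching ratio of order $10^{-3}$. Later work includes light cone sum rules \cite{LLW,SYY,GKMM}, quark models \cite{FG}, the molecular picture \cite{NNOS}, HQET fits to nonstrange data \cite{BL} and exploratory lattice calculations \cite{lat}. The predicted branching ratios extend from about $10^{-3}$ to about $6\times10^{-3}$. The light cone result of \cite{GKMM} is near $2\times10^{-3}$, with an uncertainty above $100\%$.

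Two difficulties lie behind this spread. First, $D_{s0}(2317)$ lies only about $45$ MeV below the $DK$ threshold and may have a large molecular component. It is therefore unclear whether this state alone saturates the duality interval of a $\bar sc$ current. Second, the amplitude vanishes at zero recoil for infinitely heavy quarks, so the first $1/m_c$ correction is comparable to the leading term \cite{LLSW}. Finite mass effects were the subject of \cite{AS}. One can ask how large they are allowed to be, whatever the structure of the scalar meson.

The existing model independent results answer this only in part. The sum rules of Bjorken, Isgur and Wise \cite{IW} and of Uraltsev \cite{Ur} limit the $P$--wave amplitudes at zero recoil for infinite masses. The sum rules of \cite{BSUV,LLSW} limit one form factor at zero recoil, at lowest order in $1/m_Q$. Inclusive bounds at nonzero recoil \cite{BR} and non--forward sum rules \cite{NF} have been worked out to fixed orders in $1/m_Q$. Le Yaouanc, Oliver and Raynal showed that, for infinite masses, the non--forward sum rules express the existence of a unitary representation of the Lorentz group \cite{LOR}.

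In the present work we extend the construction of \cite{LOR} to the four--component quark fields of QCD and combine it with the axial Ward identity. This gives bounds on both form factors at every $q^2$, in which the quark masses enter exactly. To our knowledge no such bounds were available. They do not predict a central value for the rate. Section 2 contains their derivation. Section 3 gives the numerical results, a comparison with earlier work and our conclusions.

\section{Sum rules and bounds for the $B_s\to D_{s0}(2317)$ transition form factors}

We write $D_0$ for $D_{s0}(2317)$ and put
\[
M=m_{B_s},\quad M'=m_{D_0},\quad \Sigma=M+M',\quad \Delta=M-M',\quad m=m_b+m_c .
\]
The physical masses satisfy $\Delta<m<\Sigma$. Parity allows only the axial current to contribute. Absorbing a constant phase into the $D_0$ state, we define
\begin{align}
\langle D_0(p')|\bar c\gamma^\mu\gamma_5 b|B_s(p)\rangle
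&=f_+(p+p')^\mu+f_-q^\mu \nonumber\\
&=\sqrt{MM'}\,\big[g_+(v+v')^\mu+g_-(v-v')^\mu\big], \label{ff}
\end{align}
where $p=Mv$, $p'=M'v'$ and $q=p-p'$. The recoil is described by
\[
w=v\cdot v'=\cosh\eta,\qquad C=\cosh\frac\eta2,\qquad S=\sinh\frac\eta2,\qquad T=\frac SC .
\]
With $f_0=f_++q^2f_-/(\Sigma\Delta)$, Eq.~(\ref{ff}) gives
\begin{gather}
f_+=\frac{\Sigma g_+-\Delta g_-}{2\sqrt{MM'}},\qquad
f_-=\frac{\Sigma g_--\Delta g_+}{2\sqrt{MM'}},\nonumber\\
f_0=\frac{2\sqrt{MM'}}{\Sigma\Delta}\big(C^2\Delta\,g_+-S^2\Sigma\,g_-\big). \label{fg}
\end{gather}
The hadronic input consists of the two parameters $\rho^2$ and $\delta$ in the elastic matrix elements
\begin{gather}
\langle B_s(v')|\bar b\gamma^\mu b|B_s(v)\rangle=MF(w)(v+v')^\mu,\qquad F(w)=1-\rho^2(w-1)+\dots,\nonumber\\
\langle B_s(v)|\bar bb|B_s(v)\rangle=2M(1-2\delta^2). \label{inputs}
\end{gather}

We begin with a correlator of the kind used in \cite{IW,NF}. Let each $H_i(v_i)$ be a $B_s$ or a $D_0$ meson of arbitrary velocity, and let $Q_i$ be the corresponding QCD field, $b$ or $c$. Let $h$ be one spin component of an auxiliary static quark field. For arbitrary constant Dirac spinors $u_i$, define the color singlet currents $J_i=h^\dagger(u_i^\dagger Q_i)$ and the equal time correlator
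\begin{equation}
\Pi_{fi}=\int d^3x\,\langle H_f(v_f)|J_f^\dagger(\vec x)\,J_i(0)|H_i(v_i)\rangle .
\end{equation}
On the hadronic side we insert the states $n$ that contain the static quark. The amplitudes $A_{ni}=\langle n|J_i(0)|H_i\rangle$ do not depend on the momentum of $n$, because a static quark stays where it is created. On the QCD side we use $\{h(\vec x),h^\dagger(0)\}=\delta^3(\vec x)$ and the absence of static quarks in $H_i$ and $H_f$. Equating the two sides gives
\begin{equation}
\sum_n A_{nf}^*A_{ni}=\langle H_f(v_f)|(Q_f^\dagger u_f)(u_i^\dagger Q_i)|H_i(v_i)\rangle . \label{sr}
\end{equation}

As usual for heavy quark sum rules \cite{BSUV}, the sum is restricted to excitation energies below a scale $\mu\sim1$ GeV, at which the operators and quark masses are normalized. The remaining states involve hard gluons or heavy quark pairs and give corrections of order $\alpha_s$. We neglect these, as was done in \cite{AS,LOR}. This is the only approximation in this section. In particular, the fields and states in Eq.~(\ref{sr}) are not expanded in $1/m_Q$.

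The left side of Eq.~(\ref{sr}) is a positive semidefinite matrix for every finite choice of mesons, velocities and spinors. Hence the bilinears are scalar products of vectors $\Psi_{H\alpha}(v)$ that span a Hilbert space $\mathcal H$:
\begin{equation}
\langle H_f(v_f)|Q_{f\beta}^\dagger Q_{i\alpha}|H_i(v_i)\rangle
=2\sqrt{M_fM_i}\;\big(\Psi_{H_f\beta}(v_f),\Psi_{H_i\alpha}(v_i)\big). \label{gram}
\end{equation}
Here $\alpha$ and $\beta$ are Dirac indices. Let $\mathcal D(\Lambda)$ be the Dirac representation of $SL(2,\mathbf C)$. By Lorentz covariance, the vectors $\mathcal D(\Lambda)^{-1}\Psi_H(\Lambda v)$ have the same scalar products as the vectors $\Psi_H(v)$. The map from the latter to the former therefore defines a unitary representation $U(\Lambda)$ on $\mathcal H$, and
\begin{equation}
\Psi_H(\Lambda v)=\mathcal D(\Lambda)\otimes U(\Lambda)\,\Psi_H(v). \label{cov}
\end{equation}

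Both mesons have spin zero, so at rest $\Psi_H$ is invariant under rotations. Its upper and lower two--spinors must then each form a singlet with the spin $1/2$ subspace of $\mathcal H$. Write this subspace as $\mathbf C^2\otimes\mathcal K$. The $B_s$ meson at rest is described by a pair $\psi=(\psi_{\rm up},\psi_{\rm low})$ of vectors in $\mathcal K$, and $D_0$ by a pair $\psi'$. On such pairs
\[
\gamma^0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma_5=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
P=\tfrac12(1-\gamma^0).
\]
The flavor charges of the two mesons and the second line of Eq.~(\ref{inputs}) fix
\begin{equation}
\|\psi\|=\|\psi'\|=1,\qquad \|P\psi\|=\delta . \label{norm}
\end{equation}
The normalization of $\psi'$ is all that we will need to know about the structure of $D_0$.

Next we need the boost between spin $1/2$ states. We use the following standard facts \cite{Naimark}. Every continuous unitary representation of $SL(2,\mathbf C)$ is a direct integral of irreducible ones. The irreducible ones that contain spin $1/2$ form a principal series labelled by a real number $\nu$, and each contains spin $1/2$ once. Thus $\nu$ acts as a self--adjoint operator on $\mathcal K$.

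The representation $\nu$ is realized on homogeneous functions of $z\in\mathbf C^2$, with the scalar product given by the average over $|z|=1$. Its spin $1/2$ vectors are $\sqrt2\,z_k|z|^{2i\nu-3}$, $k=1,2$. A boost along the third axis multiplies $z_1$ by $e^{\eta/2}$ and $z_2$ by $e^{-\eta/2}$. Since $y=|z_1|^2$ is uniformly distributed on $[0,1]$, the diagonal element for $k=1$ is
\begin{align}
2e^{\eta/2}\!\int_0^1\! dy\,y\,\big[ye^\eta+(1-y)e^{-\eta}\big]^{i\nu-3/2}
&=\frac1{\sinh^2\eta}\int_{-\eta}^{\eta}\!dx\,\sinh\frac{\eta+x}2\,e^{i\nu x}\nonumber\\
&=C\xi_\nu+iS\zeta_\nu . \label{boost}
\end{align}
We have substituted $e^x$ for the square bracket and defined
\begin{align}
\xi_\nu&=\frac1{2SC^3}\int_0^\eta dx\,\cosh\frac x2\,\cos\nu x, \label{xi}\\
\zeta_\nu&=\frac1{2S^3C}\int_0^\eta dx\,\sinh\frac x2\,\sin\nu x \label{zeta1}\\
&=\frac1{S^3C}\int_0^\eta dx\,\Big(C-\cosh\frac x2\Big)\,\nu\cos\nu x . \label{zeta2}
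\end{align}
The last line follows by partial integration. The element for $k=2$ is the complex conjugate of (\ref{boost}). The function $\xi_\nu$ is the irreducible Isgur--Wise function found in \cite{LOR}.

We now take the final meson at rest and boost the initial one along the third axis. Let $\sigma=\pm1$ be the eigenvalue of $\sigma_3$ on the quark spinor. In the singlet, the two values of $\sigma$ have equal weight, and the spin in $\mathcal H$ is opposite to $\sigma$. The Dirac boost is $C+\sigma S\gamma_5$. Up to the convention for the sign of $\nu$, Eq.~(\ref{cov}) then shows that the spin $1/2$ part of the boosted vector is
\begin{equation}
(C+\sigma S\gamma_5)(C\xi_\nu-i\sigma S\zeta_\nu)\psi
=\Big[C^2\xi_\nu-iS^2\gamma_5\zeta_\nu+\sigma SC(\gamma_5\xi_\nu-i\zeta_\nu)\Big]\psi . \label{boosted}
\end{equation}
The other parts are orthogonal to the vector of the final meson. A matrix element is obtained by multiplying (\ref{boosted}) by the Dirac matrix of the current, taking the scalar product with $\psi'$ and averaging over $\sigma$.

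The matrices for the time and third components of the axial current, and for the pseudoscalar density, are $\gamma_5$, $\sigma$ and $\gamma^0\gamma_5$. In units of $2\sqrt{MM'}$ we obtain
\begin{align}
\langle\bar c\gamma^0\gamma_5b\rangle&=\big(\psi',[C^2\gamma_5\xi_\nu-iS^2\zeta_\nu]\psi\big),\nonumber\\
\langle\bar c\gamma^3\gamma_5b\rangle&=SC\big(\psi',[\gamma_5\xi_\nu-i\zeta_\nu]\psi\big),\nonumber\\
\langle\bar c\gamma_5b\rangle&=\big(\psi',\gamma^0[C^2\gamma_5\xi_\nu-iS^2\zeta_\nu]\psi\big). \label{three}
\end{align}
By Eq.~(\ref{ff}), the first two equal $C^2g_++S^2g_-$ and $SC(g_++g_-)$. The elastic vector current is treated in the same way, with the matrices $1$ and $\sigma\gamma_5$. The results are
\begin{equation}
g_+=(\psi',\gamma_5\xi_\nu\psi),\qquad g_-=-i(\psi',\zeta_\nu\psi),\qquad F=(\psi,\xi_\nu\psi). \label{rep}
\end{equation}
From Eq.~(\ref{xi}), $C^{-3}-\xi_\nu$ is non--negative and equals $\nu^2(w-1)/3$ to first order in $w-1$. By Fatou's lemma a finite slope of $F$ implies that $\|\nu\psi\|$ is finite, and dominated convergence then gives
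\begin{equation}
R^2\equiv\|\nu\psi\|^2=3\Big(\rho^2-\frac34\Big). \label{R}
\end{equation}
As a by--product, Uraltsev's bound $\rho^2\ge3/4$ \cite{Ur} receives no power corrections when it is written for $F$.

Equations (\ref{rep}) and (\ref{R}) control $g_-$. They do not yet control $g_+$, which contains the overlap of the large component $\psi_{\rm up}$ with the unknown $\psi'_{\rm low}$. We remove this overlap with the Ward identity
\[
q_\mu\langle\bar c\gamma^\mu\gamma_5b\rangle=-m\langle\bar c\gamma_5b\rangle .
\]
In the same units, its left side is $C^2\Delta g_+-S^2\Sigma g_-$. Inserting $\gamma^0=1-2P$ and $\gamma^0\gamma_5=\gamma_5(2P-1)$ in the last line of Eq.~(\ref{three}) gives
\begin{equation}
\langle\bar c\gamma_5b\rangle=-C^2g_++S^2g_-+2C^2Z,\qquad
Z\equiv\big(\psi',[\gamma_5\xi_\nu+iT^2\zeta_\nu]P\psi\big).
\end{equation}
The Ward identity therefore reads
\begin{equation}
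(m-\Delta)\,g_++T^2(\Sigma-m)\,g_-=2mZ . \label{ward}
\end{equation}
This combination of form factors involves only the small component $P\psi$ of the $B_s$ meson.

Using Eq.~(\ref{zeta2}) for $g_-$, and Eqs.~(\ref{xi}) and (\ref{zeta1}) for $Z$, we find
\begin{equation}
g_-=\frac1{S^3C}\int_0^\eta dx\Big(C-\cosh\frac x2\Big)\phi(x),\qquad
Z=\frac1{2SC^3}\int_0^\eta dx\,\cosh\frac x2\;\chi(x), \label{int}
\end{equation}
where
\[
\phi(x)=-i\big(\psi',\nu\cos\nu x\;\psi\big),\qquad
\chi(x)=\Big(\psi',\Big[\gamma_5\cos\nu x+i\tanh\frac x2\,\sin\nu x\Big]P\psi\Big).
\]
The operator $N$ in square brackets satisfies
\[
N^\dagger N=\cos^2\nu x+\tanh^2\frac x2\,\sin^2\nu x\le1 .
\]
The Cauchy--Schwarz inequality, with Eqs.~(\ref{norm}) and (\ref{R}), then gives
\begin{equation}
|\phi(x)|\le R,\qquad |\chi(x)|\le\delta\qquad\mbox{for all }x. \label{pc}
\end{equation}
The weights in Eq.~(\ref{int}) are non--negative. Integrating them, we arrive at our main result, valid for every $w\ge1$:
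\begin{equation}
|g_-(w)|\le R\,k(w),\qquad k(w)=\frac{\eta C-2S}{S^3C}, \label{main1}
\end{equation}
\begin{equation}
\Big|(m-\Delta)\,g_+(w)+\frac{w-1}{w+1}(\Sigma-m)\,g_-(w)\Big|\le2m\,\delta\Big(\frac2{w+1}\Big)^{3/2}. \label{main2}
\end{equation}
At zero recoil $k(1)=2/3$.

To return to the form factors that enter the rate, we eliminate $g_+$ between Eqs.~(\ref{fg}) and (\ref{ward}):
\begin{equation}
f_+=\frac{aZ-b(w)\,g_-}{2\sqrt{MM'}},\qquad
f_0=\frac{4m\sqrt{MM'}}{\Sigma(m-\Delta)}\Big(C^2Z-\frac{M'}\Delta S^2g_-\Big). \label{fZ}
\end{equation}
The coefficients
\[
a=\frac{2m\Sigma}{m-\Delta},\qquad b(w)=\Delta+T^2\,\frac{\Sigma(\Sigma-m)}{m-\Delta}
\]
are positive. It follows that
\begin{align}
|f_+|&\le U_+(w)=\frac1{2\sqrt{MM'}}\Big[\frac{a\,\delta}{C^3}+b(w)k(w)R\Big], \label{Up}\\
|f_0|&\le U_0(w)=\frac{4m\sqrt{MM'}}{\Sigma(m-\Delta)}\Big[\frac\delta C+\frac{M'}\Delta S^2k(w)R\Big]. \label{U0}
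\end{align}
The two limits coincide at $q^2=0$, as the form factors do. The limit on $f_-$ follows in the same way.

The representation (\ref{int}) also restricts how fast $f_+$ can vary. From Eqs.~(\ref{int}) and (\ref{fZ}),
\[
2\sqrt{MM'}\,SC^3f_+=\int_0^\eta dx\Big[\frac a2\cosh\frac x2\,\chi(x)-K(\eta,x)\phi(x)\Big],
\]
where
\[
K(\eta,x)=\Delta\,\frac{C^2}{C+1}\,\frac{C-\cosh(x/2)}{C-1}
+\frac{\Sigma(\Sigma-m)}{m-\Delta}\Big(C-\cosh\frac x2\Big).
\]
For $\eta\ge x$, every factor in $K$ is non--negative and non--decreasing in $\eta$. When $\eta$ increases, the weights of $\chi$ and $-\phi$ therefore increase at each $x$. By Eq.~(\ref{pc}), the change of the integral is at most its change for $\chi=\delta$ and $\phi=-R$, and this choice gives $U_+$. Let the subscript $0$ on $w$, $S$ and $C$ refer to $q^2=0$. For $1<w\le w_0$ we obtain
\begin{equation}
\big|f_+(q^2)-\lambda f_+(0)\big|\le\lambda\,U_+(w_0)-U_+(w),\qquad
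\lambda=\frac{S_0C_0^3}{SC^3}. \label{two}
\end{equation}
This is a two--sided bound on the extrapolation from $q^2=0$ into the physical region.

We close this section with two checks. First, the HQET result of \cite{LLSW} is $g_-=\zeta+\mathcal O(1/m_Q)$ and
\begin{gather*}
g_+=-\frac1{2m_c}\Big[3\,\frac{w\bar\Lambda^*-\bar\Lambda}{w+1}\,\zeta-2(w-1)\zeta_1\Big]-\frac{\zeta_b}{2m_b},\\
\zeta_b=\frac{(2w+1)\bar\Lambda^*-(w+2)\bar\Lambda}{w+1}\,\zeta-2(w-1)\zeta_1 .
\end{gather*}
Here $\zeta$ and $\zeta_1$ are the leading and subleading Isgur--Wise functions, and $\bar\Lambda$ and $\bar\Lambda^*$ are the energies of the light degrees of freedom in the two mesons. With $m-\Delta\simeq2m_c$ and $\Sigma-m\simeq\bar\Lambda+\bar\Lambda^*$, Eq.~(\ref{ward}) gives $Z=-\zeta_b/2m_b$. The $1/m_c$ terms cancel, as they must in an overlap with the small component of the $b$ quark.

Second, suppose that several scalar mesons are included in Eq.~(\ref{gram}). Conservation of $\bar c\gamma^\mu c$ makes their vectors $\psi'$ orthonormal. By Bessel's inequality, the bounds on $|g_-|^2$ and $|Z|^2$ then hold for the sums over these mesons at fixed $w$. At $w=1$ and large masses, the summed bounds reproduce the sum rules of \cite{IW,Ur} and of \cite{BSUV,LLSW}, which are equalities. The constants in the summed bounds therefore cannot be lowered.

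\section{Numerical analysis}

Apart from the masses, the bounds depend only on $\delta$ and $\rho^2$. No decay constant, Borel parameter, continuum threshold or distribution amplitude appears. We use $M=5.367$ GeV, $M'=2.318$ GeV, $|V_{cb}|=0.041$ and $\tau_{B_s}=1.52$ ps. For the quarks we take the rounded kinetic masses $m_b=4.6$ GeV and $m_c=1.2$ GeV at $\mu=1$ GeV.

The equation of motion relates $\delta$ to the kinetic and chromomagnetic expectation values in the physical $B_s$ meson \cite{BSUV}:
\[
\delta^2=\frac{\mu_\pi^2-\mu_G^2}{4m_b^2}+\mathcal O(1/m_b^4).
\]
The inclusive fit \cite{BCG} gives $\mu_\pi^2\simeq0.48$ GeV$^2$ and $\mu_G^2\simeq0.31$ GeV$^2$ for $B$ mesons. For $B_s$, the first is larger by $(0.1\pm0.1)$ GeV$^2$ and the second by a factor $1.14\pm0.10$ \cite{BG}. We take $\mu_\pi^2-\mu_G^2=(0.23\pm0.13)$ GeV$^2$.

We know of no direct determination of $F(w)$, so we estimate its slope from heavy quark symmetry. The fit \cite{BGJD} gives an Isgur--Wise slope of $1.13$ for a strange spectator, with a range from $0.86$ to $1.38$. The chromomagnetic $1/m_b$ term of the same fit lowers it by about $0.08$. Removing the excitations above $\mu$ lowers it by \cite{BLRW}
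\[
\frac{8\alpha_s}{9\pi}\Big(\ln\frac{\sqrt{m_bm_c}}{2\mu}+\frac56\Big)\simeq0.09 .
\]
We adopt $\rho^2=1.0$ as the reference value. Table 1 also shows a low and a high choice, in which both inputs are moved together.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
 & low & reference & high\\
\hline
$\rho^2$ & 0.9 & 1.0 & 1.2\\
$\mu_\pi^2-\mu_G^2$ (GeV$^2$) & 0.10 & 0.23 & 0.36\\
$R$ & 0.671 & 0.866 & 1.162\\
$\delta$ & 0.0344 & 0.0521 & 0.0652\\
\hline
$|f_+(0)|$ & 0.33 & 0.46 & 0.60\\
$|f_-(0)|$ & 0.48 & 0.63 & 0.85\\
$|f_+(q^2_{\rm max})|$ & 0.35 & 0.49 & 0.63\\
$|f_0(q^2_{\rm max})|$ & 0.13 & 0.20 & 0.25\\
\hline
$10^3\,\mathcal B$, $\ell=e,\mu$ & 2.9 & 5.6 & 9.5\\
$10^4\,\mathcal B$, $\ell=\tau$ & 2.9 & 5.7 & 9.5\\
\hline
\end{tabular}
\caption{Inputs (first block) and the resulting upper limits.}
\end{table}

The physical region ends at $w_0=1.374$, and Eq.~(\ref{Up}) varies little across it:
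\begin{gather*}
U_+(1)=0.288R+4.59\,\delta,\qquad U_+(1.271)=0.310R+3.80\,\delta,\\
U_+(w_0)=0.314R+3.55\,\delta .
\end{gather*}
The middle point is the phase space average of $w$ for light leptons. The central values of \cite{AS} correspond to $|g_-(w_0)|=0.26$ and $|Z(w_0)|=0.012$. They respect the reference limits, which are $0.49$ and $0.040$.

At zero recoil we can compare directly with the known sum rule \cite{BSUV,LLSW}. For the reference inputs it gives
\[
|g_+(1)|\le\Big(\frac1{2m_b}+\frac1{2m_c}\Big)\sqrt{\mu_\pi^2-\mu_G^2}=0.25 .
\]
Equation (\ref{main2}) replaces $2m_c$ in the denominator by $m-\Delta$ and gives $0.22$. The limit on $|g_+(1)|^2$ is thus $24\%$ lower.

The differential rate is
\[
\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{cb}|^2}{24\pi^3}\Big(1-\frac{m_\ell^2}{q^2}\Big)^2|\vec p\,|
\Big[\Big(1+\frac{m_\ell^2}{2q^2}\Big)\vec p^{\,2}|f_+|^2
+\frac{3m_\ell^2}{8q^2}\,\frac{\Sigma^2\Delta^2}{M^2}|f_0|^2\Big],
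\]
with $|\vec p\,|=M'\sinh\eta$. For light leptons this becomes
\begin{equation}
\mathcal B=0.220\int_0^{0.840}d\eta\,\sinh^4\eta\,|f_+|^2,\qquad
\int_0^{0.840}d\eta\,\sinh^4\eta=0.117 . \label{BR}
\end{equation}
We insert Eqs.~(\ref{Up}) and (\ref{U0}). The integrands are elementary, and low order quadrature rules give, to a few percent,
\begin{align}
\mathcal B(B_s\to D_0\ell\bar\nu_\ell)&\le\big(2.45R^2+60.3R\delta+372\,\delta^2\big)\times10^{-3}\quad(\ell=e,\mu),\nonumber\\
\mathcal B(B_s\to D_0\tau\bar\nu_\tau)&\le\big(1.6R^2+59R\delta+680\,\delta^2\big)\times10^{-4}.
\end{align}
The values are listed in Table 1. Both rates vanish for $\rho^2=3/4$ and $\delta=0$, which is the BPS limit of \cite{BPS}. Equations (\ref{main1}) and (\ref{main2}) bound the departure from that limit for any charm mass at which radiative corrections can be neglected.

The only other model independent limit on the total rate that we know of comes from subtracting the $D_s$ and $D_s^*$ channels \cite{BGJD} from the inclusive rate \cite{BG}. It leaves $(2$--$3)\%$. Our reference limit is about four to five times lower, and even the high inputs keep the branching ratio below $1\%$.

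When $f_+(0)$ is known, Eq.~(\ref{two}) also gives a lower limit. We average it with the weight in Eq.~(\ref{BR}), for which $\langle\lambda\rangle=1.34$, and use $\langle|f_+|^2\rangle\ge\langle|f_+|\rangle^2$. For the reference inputs,
\begin{equation}
\mathcal B(B_s\to D_0\ell\bar\nu_\ell)\ge0.0256\,\big(1.34\,|f_+(0)|-0.146\big)^2\qquad(\ell=e,\mu),
\end{equation}
whenever the bracket is positive. Applying Eqs.~(\ref{Up}) and (\ref{two}) point by point is stronger. For the central value $f_+(0)=0.20$ of \cite{AS}, it gives
\begin{equation}
0.56\times10^{-3}\le\mathcal B(B_s\to D_0\ell\bar\nu_\ell)\le3.3\times10^{-3}\qquad(\ell=e,\mu),
\end{equation}
whatever the shape of the form factor. The same procedure applies to light cone sum rules, whose results have to be extrapolated from the region of large recoil.

The reach of these numbers is limited in three ways. There is no lower limit unless $f_+(0)$ is supplied. The $\mathcal O(\alpha_s)$ corrections have not been computed. Finally, the upper limits lie at the top of the published range, so they do not narrow the spread of the existing estimates by much. The light cone values of \cite{SYY}, about $6\times10^{-3}$ for light leptons and $8\times10^{-4}$ for $\tau$, exceed our reference limits but are allowed by the high inputs.

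Both inputs can be improved without producing a scalar meson. They are matrix elements in the $B_s$ ground state and can be calculated directly on the lattice. A measurement of the decay at LHCb would in turn give a joint lower limit on $\rho^2$ and $\delta$.

In conclusion, positivity, Lorentz covariance and the axial Ward identity bound the $B_s\to D_{s0}(2317)$ form factors at all $q^2$ and to all orders in $1/m_b$ and $1/m_c$, at leading order in $\alpha_s$. The bounds hold equally for a $c\bar s$ meson, a tetraquark and a $DK$ molecule. They limit the branching ratios from above, and they limit the light lepton branching ratio from both sides once a sufficiently large $|f_+(0)|$ is given.

\end{document}
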